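\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aspt}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kal}{\mathcal{K}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Ensemble Kalman filters with small ensembles:\\
a short proof of the Majda--Tong theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
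\maketitle

\begin{abstract}
Majda and Tong showed that an ensemble Kalman filter with covariance inflation and spectral projection tracks a linear system with random coefficients, uniformly in time, once the ensemble size exceeds a constant multiple of an effective dimension. We give a short proof of their theorem. A rank argument bounds the variance that the projection discards, and the analysis then reduces to one matrix inequality and one scalar recursion. The only random matrix input is the standard singular value bound for a Gaussian matrix. The error bounds turn out not to need observability, and they depend polynomially on the initial covariance. Two examples identify points at which the printed statement has to be read with care.
\end{abstract}

\section{Introduction}
An ensemble Kalman filter (EnKF) replaces the covariance matrix of the Kalman filter by the sample covariance of $K$ simulated states \cite{And01,Eve03}. In geophysical applications $K$ is far smaller than the state dimension $d$. Majda and Tong \cite{MT} explained why the method can still work: if the uncertainty is concentrated in $p$ directions, a suitably inflated EnKF needs only $K$ of order $p$.

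Later work has treated other regimes. Tong \cite{Tong} analyzes a localized filter, and Sanz-Alonso and Waniorek \cite{SW} prove long-time accuracy for nonlinear dynamics. For constant coefficients, time-uniform convergence to the Kalman filter is proved by Del Moral, Nasri and R\'emillard \cite{DNR} when $K$ exceeds $d$, and by Cheng, Sanz-Alonso and Waniorek \cite{CSW} for small ensembles when the dynamics has no noise. These results do not contain the theorem of \cite{MT}, and we know of no proof of it other than the original one. This paper gives a much shorter one.

\subsection{The filtering problem}
The signal $X_n\in\mathbb R^d$ and the observations $Y_n\in\mathbb R^q$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
X_{n+1}&=A_nX_n+B_n+\xi_{n+1}, &\xi_{n+1}&\sim\mathcal N(0,\Sigma_n),\\
Y_{n+1}&=H_nX_{n+1}+\zeta_{n+1}, &\zeta_{n+1}&\sim\mathcal N(0,I_q),
\end{aligned}
\end{equation}
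with random coefficients that are known to the filter. The EnKF reports a mean $\Xbar_n$ and a covariance $C_n+\rho I$, where $C_n$ is the ensemble covariance and $\rho>0$. The error $e_n=\Xbar_n-X_n$ is measured in the Mahalanobis norm of the reported covariance. Informally, the result is the following.

\begin{thm}
If the system has effective dimension $p$ and $K$ exceeds a constant multiple of $p$, then the expected Mahalanobis error is at most a constant times $\sqrt d$, plus a geometrically decaying term. The constants do not depend on $d$ or $p$.
\end{thm}

Theorem \ref{thm:main} is the precise version. Section \ref{sec:compare} compares it with \cite[Theorem 3.4]{MT}. In particular, one norm in that statement must be read as it is used in the original proof, and one constant must be enlarged if the coefficients may depend on past noise.

\subsection{Outline of the proof: one sampling ratio and one weight}
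Inflation by a factor $r>1$ makes the Mahalanobis error contract. Sampling and projection both work against this contraction.

Sampling changes the forecast covariance by at most a factor $Z$ in the matrix order. We bound $Z$ by expanding one quadratic form. This replaces the two-net argument of \cite[Section 6]{MT}, and no condition number enters.

Projection onto $p$ eigenvectors underestimates the covariance by a factor $\chi$. In \cite{MT}, $\chi$ is bounded by the ratio $\nu$ of $C_n$ to a reference Kalman covariance. Long products of these ratios are then controlled through observability, blocks of $m$ steps, and a Lyapunov function of size $\exp(D\log^3\nu)$. Our main observation is that $\chi$ is also at most a constant times $Z$, however large $\nu$ is, because $C_n$ has rank at most $p$. Moreover, $\chi>1$ only in steps where $\nu$ is multiplied by $Z/r$. A fixed power of $\nu$ therefore pays for the projection within the same step.

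Several ingredients are borrowed. The Mahalanobis contraction goes back to \cite{Bou93,RGYU99}. The reference covariance and the recursion for $\nu$ are from \cite[Lemma 5.4]{MT}. Dominating the conditional error covariance by the reported one is an idea of \cite{MT2,Tong}. Removing the sample mean by a rotation is classical, and \cite{DNR} also treats EnKF covariances through orthogonal decompositions. The logarithm of our scalar recursion is Lindley's recursion \cite{Lin52}. We prove all that we use from these sources.

\subsection{Preliminaries}
Section \ref{sec:filter} defines the filter, Section \ref{sec:results} states the theorem, and Section \ref{sec:examples} contains the two examples. The proof occupies Sections \ref{sec:proof} and \ref{sec:rmt} and does not use the examples. Result numbers in \cite{MT} refer to the arXiv version.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\preceq$ for the positive semidefinite order, and $(\cdot)_+$ for the positive part of a number or a symmetric matrix. Put $C^s=C+sI$ for $s=\rho$ and $s=\tau\rho$. For positive definite $C$, put $\|v\|_C^2=v^TC^{-1}v$. With the gain $G=CH_n^T(I+H_nCH_n^T)^{-1}$, the Kalman update of $C$ has the two standard forms
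\begin{equation}\label{eq:kal}
\Kal_n(C)=(C^{-1}+H_n^TH_n)^{-1}=(I-GH_n)C(I-GH_n)^T+GG^T.
\end{equation}
The first form shows that $\Kal_n(C)\preceq C$, and that
\begin{equation}\label{eq:mono}
C\preceq\nu C',\quad \nu\ge1\quad\Longrightarrow\quad \Kal_n(C)\preceq\nu\Kal_n(C').
\end{equation}

\section{EnKF with inflation and projection}\label{sec:filter}
We recall Algorithm 1 of \cite{MT}. Its parameters are $r>1$, $\rho,\tau>0$, and integers $K>p\ge1$. The ensemble is stored as its mean $\Xbar_n$ and the $d\times K$ matrix $S_n$ of deviations from the mean. Thus $S_n\one=0$, where $\one$ is the vector of ones, and $C_n=S_nS_n^T/(K-1)$. The initial ensemble is arbitrary.

\subsection{Forecast step}
Put $\alpha=\tau\rho/r$ and $\Sigma_n^+=(\rho A_nA_n^T+\Sigma_n-\alpha I)_+$. Draw $K$ independent samples $\xi_{n+1}^{(k)}\sim\mathcal N(0,\Sigma_n^+)$, with average $\bar\xi_{n+1}$, and set
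\begin{gather*}
\widehat X_{n+1}=A_n\Xbar_n+B_n+\bar\xi_{n+1},\qquad
\Shat_{n+1}=\sqrt r\,\big(A_nS_n+[\xi^{(k)}_{n+1}-\bar\xi_{n+1}]_{k\le K}\big),\\
\Chat_{n+1}=\Shat_{n+1}\Shat_{n+1}^T/(K-1).
\end{gather*}

\subsection{Assimilation step}
Let $G_{n+1}$ be the gain of $\Chat^{\tau\rho}_{n+1}$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Kal_n(\Chat_{n+1}^{\tau\rho})$, with orthonormal eigenvectors $v_i$, and put $\lambda_i=0$ for $i>d$. The update is
\[
\Xbar_{n+1}=\widehat X_{n+1}+G_{n+1}(Y_{n+1}-H_n\widehat X_{n+1}),\qquad
C_{n+1}=\sum_{i\le p}(\lambda_i-\rho)_+v_iv_i^T .
\]
A centered $S_{n+1}$ with this covariance is computed from $\Shat_{n+1}$ and the coefficients. Any measurable rule will do; \cite{MT} uses an ensemble adjustment. Comparing eigenvalues gives
\begin{equation}\label{eq:proj}
C_{n+1}\preceq\Kal_n(\Chat^{\tau\rho}_{n+1})\preceq\chi_{n+1}C^\rho_{n+1},\qquad
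\chi_{n+1}:=\max\{1,\lambda_{p+1}/\rho\}.
\end{equation}

\section{Main result}\label{sec:results}
\subsection{Assumptions}
The reference covariance $\Rt_n$ is a fixed positive definite solution of
\begin{equation}\label{eq:ric}
\Rhat_{n+1}=r^2(A_n\Rt_nA_n^T+\Sigma_n^++\tau\rho I),\qquad \Rt_{n+1}=\Kal_n(\Rhat_{n+1}).
\end{equation}
It is the Kalman covariance of the \emph{inflated system}, which is \eqref{sys} with $rA_n$ and $r^2(\Sigma_n^++\tau\rho I)$ in place of $A_n$ and $\Sigma_n$. The following conditions hold almost surely for all $n$.

\begin{aspt}\label{as:dim}
The rank of $\Sigma_n^+$ is at most $p$, and at most $p$ eigenvalues of $\Rt_n$ exceed $\rho$.
\end{aspt}

\begin{aspt}\label{as:bd}
There are constants with $\|A_n\|\le D_A$, $\|\Sigma_n\|\le D_\Sigma$ and $\|\Rt_n\|,\|\Rt_n^{-1}\|\le D_R$.
\end{aspt}

To specify the randomness, write $\Sigma_n^+=\sigma_n\sigma_n^T$ with $\sigma_n$ of size $d\times p$, and
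\[
\xi_{n+1}=\Sigma_n^{1/2}g_{n+1},\qquad [\xi_{n+1}^{(k)}]_{k\le K}=\sigma_nW_{n+1}.
\]
There is a filtration $(\F_n)$ to which the coefficients, the signal, the ensemble and the noises are adapted. The entries of $(g_{n+1},\zeta_{n+1},W_{n+1})$ are independent standard Gaussians, independent of $\F_n$. We write $\E_n$ for expectation given $\F_n$.

Call the coefficients \emph{exogenous} if the whole noise sequence $(g_n,\zeta_n,W_n)_{n\ge1}$ is independent of $\F_0$ and all the coefficients together. This includes deterministic coefficients and those driven by an independent environment. Put
\[
\kappa=1\ \text{ for exogenous coefficients},\qquad \kappa=\frac r{r-1}\ \text{ otherwise}.
\]
The system is \emph{uniformly observable} with window $m$ if the observability Gramian of the inflated system over $m$ steps is at least $c_mI$, for a constant $c_m>0$.

\subsection{Error and covariance bounds}
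\begin{thm}\label{thm:main}
Let Assumptions \ref{as:dim} and \ref{as:bd} hold, and fix $c>0$ and an integer $m\ge1$. There are constants $\bfD,D\ge1$, depending only on $c,m,r,\rho,\tau,D_A,D_\Sigma,D_R$, with the following property. Put $F(C)=D\max\{1,\|C\|\}^D$. If $K>\bfD p$, there is a sequence $M_n$ with $\limsup_n M_n\le(1+c)\sqrt\kappa$ such that
\begin{equation}\label{eq:main1}
\max\Big\{\E\|e_n\|_{C_n^\rho},\ \frac{\E|e_n|}{\sqrt{D_R+\rho}}\Big\}
\le r^{-n/6}\,\E\Big[F(C_0)\sqrt{\|e_0\|_{C_0^\rho}^2+2m}\Big]+M_n\sqrt d .
\end{equation}
If $\E F(C_0)<\infty$, or if the system is uniformly observable, then also
\begin{equation}\label{eq:main2}
\limsup_{n\to\infty}\E\max\big\{1,\|\Rt_n^{-1/2}C_n\Rt_n^{-1/2}\|^m\big\}\le1+c .
\end{equation}
\end{thm}

\subsection{Relation to the original statement}\label{sec:compare}
Theorem 3.4 of \cite{MT} assumes in addition that $\|A_n^{-1}\|\le D_A$ and that the system is uniformly observable with window $m$. It asserts \eqref{eq:main1} and \eqref{eq:main2} with
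\[
F(C)\le D_F\exp(D_F\log^3\|C\|),\qquad \limsup_{n} M_n\le\frac{1+c}{1-r^{-m/6}} .
\]
Theorem \ref{thm:main} contains it, with three points understood as follows.
\begin{enumerate}
\item The logarithm means its positive part, since the function $F$ constructed in \cite{MT} is at least one. Our $F$ obeys this bound because $t\le1+t^3$ for $t\ge0$.
\item In \eqref{eq:main2}, \cite{MT} writes $\|C_n\Rt_n^{-1}\|$. Lemma A.4 there identifies this with the norm used here, which is the least $\nu$ with $C_n\preceq\nu\Rt_n$. The two are not equal, and the bound is false for the plain operator norm (Example \ref{ex:norm}).
\item For exogenous coefficients our bound on $M_n$ is smaller than the printed one. For coefficients that are only adapted, it is at most the printed bound when $m\le6$. For larger $m$ it is at most $\sqrt m$ times that bound, because $1-r^{-m}\le m(1-r^{-1})$. The printed constant is false in this generality (Example \ref{ex:adapt}). Indeed, the iteration in the proof of \cite[Theorem 5.10]{MT} carries a factor $\sqrt{2m}$ that is missing from the final formula. With that factor restored, our bound is always the smaller one.
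\end{enumerate}

\section{Two examples}\label{sec:examples}
Both examples have $p=d=q$, $\tau=1$, $B_n=0$, $e_0=0$, $C_0=0$ and $\Rt_0=I$. They satisfy all the hypotheses of \cite{MT} for each small $\epsilon>0$. The sign $\approx$ means that the difference tends to zero in probability, uniformly in $n\ge2$, as first $K\to\infty$ and then $\epsilon\to0$. The limit in $K$ is justified by Lemma \ref{lem:sample} below.

\begin{exm}[The operator norm]\label{ex:norm}
Let $d=r=2$, $\rho=\epsilon$, $A_n=\epsilon^2I$, $H_n=\diag(1,\epsilon)$, and $2\Sigma_n=T=\left(\begin{smallmatrix}1&8\\8&65\end{smallmatrix}\right)$. By \eqref{eq:kal}, $C_n,\Rt_n\preceq\epsilon^{-2}I$. Hence $\Chat_n^{\tau\rho}\approx T$ and $\Rhat_n\approx2T$. With $E=\diag(1,0)$,
\[
C_n\Rt_n^{-1}\approx(T^{-1}+E)^{-1}(\tfrac12T^{-1}+E)=\begin{pmatrix}3/4&0\\2&1/2\end{pmatrix}.
\]
The eigenvalues are below one, but the norm exceeds two. So for a fixed small $\epsilon$ and all large $K$, $\limsup_n\E\|C_n\Rt_n^{-1}\|>2$.
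\end{exm}

\begin{exm}[Coefficients that depend on past noise]\label{ex:adapt}
Let $d=1$, $r=1.01$ and $\rho=H_n=\epsilon$. Put $(A_n,\Sigma_n)=(1,0)$ if $n$ is odd and $|\xi_n|>1$, and $(A_n,\Sigma_n)=(\epsilon,1)$ otherwise. Since $A_n=\epsilon$ at every even step and $0\le G_n\le\epsilon\Chat_n^{\tau\rho}$, the quantities $\Rt_n$, $\E C_n$ and $\E|e_n|$ are bounded uniformly in $n$, $K$ and small $\epsilon$. For odd $n$ it follows that $(e_n,C_n)\approx(-g_n,r)$, and then
\[
(e_{n+1},C_{n+1})\approx
\begin{cases}(-g_n,\,r^2)&\text{if }|g_n|>1,\\ (-g_{n+1},\,r)&\text{otherwise.}\end{cases}
\]
For a standard Gaussian $g$,
\[
r^{-1}\big(\E[|g|;\,|g|>1]+\Prob(|g|\le1)\,\E|g|\big)>1.018 .
\]
By Fatou's lemma, $\limsup_n\E\|e_n\|_{C_n^\rho}>1.01$ for a fixed small $\epsilon$ and all large $K$. The system is uniformly observable with every window $m$, and $(1+c)/(1-r^{-m/6})<1.01$ for small $c$ and large $m$.
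\end{exm}

\section{Analysis of the filter}\label{sec:proof}
Throughout, Assumptions \ref{as:dim} and \ref{as:bd} hold. Put $b^2=(\rho D_A^2+D_\Sigma)/\alpha$ and
\[
L_n=A_nC_nA_n^T+\Sigma_n^++\alpha I .
\]
The definition of $\Sigma_n^+$ gives
\begin{equation}\label{eq:L}
\Sigma_n^+\preceq b^2\alpha I,\qquad A_nC_n^\rho A_n^T+\Sigma_n\preceq L_n .
\end{equation}

\subsection{The sampling ratio}
Let $N=K-1$, and fix a $K\times N$ matrix $O$ whose columns are an orthonormal basis of $\one^\perp$. The $p\times N$ matrix $\Gamma_{n+1}=N^{-1/2}W_{n+1}O$ has independent $\mathcal N(0,1/N)$ entries and is independent of $W_{n+1}\one$. Right multiplication by $OO^T$ centers an ensemble, so
\begin{equation}\label{eq:S}
\Shat_{n+1}=\sqrt{rN}\,(a_n+\sigma_n\Gamma_{n+1})O^T,\qquad a_n:=N^{-1/2}A_nS_nO,\qquad a_na_n^T=A_nC_nA_n^T .
\end{equation}
In particular, $G_{n+1}$ and $S_{n+1}$ are determined by $S_n$, $\Gamma_{n+1}$ and the coefficients at time $n$. The next lemma is proved in Section \ref{sec:rmt}.

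\begin{lem}\label{lem:sample}
There are random variables $Z_{n+1}\ge1$, each a function of $a_n$ and $\Gamma_{n+1}$, with
\begin{equation}\label{eq:sand}
(1+K^{-1})Z_{n+1}^{-1}\,rL_n\preceq\Chat^{\tau\rho}_{n+1}\preceq Z_{n+1}\,rL_n .
\end{equation}
For each $s\ge1$ there is a function $\Lambda_s:(0,1]\to[1,\infty)$, depending only on $s$ and $b$, such that $\Lambda_s(\delta)\to1$ as $\delta\to0$ and
\[
\E_0Z_1^s\le\Lambda_s(1),\qquad \E_nZ_{n+1}^s\le\Lambda_s\big(\sqrt{p/N}\big)\quad(n\ge1).
\]
\end{lem}

The first step is different because $C_0$ may have rank greater than $p$.

\subsection{Two bounds on the projection loss}
Put $D_\chi=\max\{1,\tau(1+b^2)\}$, and define
\[
\nu_0=\max\{1,D_R\|C_0\|\},\qquad \nu_{n+1}=\max\{1,Z_{n+1}\nu_n/r\}.
\]

\begin{lem}\label{lem:chi}
For all $n\ge0$, $C_n\preceq\nu_n\Rt_n$ and $\chi_{n+1}\le\nu_{n+1}$. For $n\ge1$, $\chi_{n+1}\le D_\chi Z_{n+1}$.
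\end{lem}
\begin{proof}
We have $C_0\preceq\nu_0\Rt_0$. If $C_n\preceq\nu_n\Rt_n$, then $r^2L_n\preceq\nu_n\Rhat_{n+1}$ by \eqref{eq:ric}, and so $\Chat^{\tau\rho}_{n+1}\preceq\nu_{n+1}\Rhat_{n+1}$ by \eqref{eq:sand}. Now \eqref{eq:proj} and \eqref{eq:mono} give
\[
C_{n+1}\preceq\Kal_n(\Chat^{\tau\rho}_{n+1})\preceq\nu_{n+1}\Rt_{n+1}.
\]
This completes the induction. By Assumption \ref{as:dim}, it also gives $\lambda_{p+1}\le\nu_{n+1}\rho$.

For $n\ge1$, the kernel of $A_nC_nA_n^T$ has codimension at most $p$. A unit vector $v$ in this kernel satisfies
\[
v^T\Kal_n(\Chat^{\tau\rho}_{n+1})v\le Z_{n+1}r\,v^TL_nv\le Z_{n+1}\tau\rho(1+b^2).
\]
By the min-max principle, the right side bounds $\lambda_{p+1}$.
\end{proof}

\subsection{A weighted covariance}
Let $J_n=I-G_{n+1}H_n$ and $\Phi_n=J_nA_n$. Subtracting the signal from the filter mean gives
\begin{equation}\label{eq:err}
e_{n+1}=\Phi_ne_n+\omega_{n+1},\qquad \omega_{n+1}=J_n(\bar\xi_{n+1}-\xi_{n+1})+G_{n+1}\zeta_{n+1}.
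\end{equation}
Given $\F_n$ and $\Gamma_{n+1}$, the noise $\omega_{n+1}$ is centered with covariance
\[
\Omega_n=J_n(\Sigma_n+K^{-1}\Sigma_n^+)J_n^T+G_{n+1}G_{n+1}^T .
\]
Fix $\beta\ge m$ with $r^{\beta-1}\ge D_\chi$, and define
\[
w_n=\nu_n^\beta,\qquad Q_n=C_n^\rho/w_n,\qquad
\Theta_1=\nu_0Z_1^{\beta+2}/r,\qquad \Theta_n=Z_n^{\beta+2}/r\quad(n\ge2).
\]
Since $w_n\ge\nu_n\ge1$ and $C_n\preceq\nu_n\Rt_n$,
\begin{equation}\label{eq:Q}
Q_n\preceq C_n^\rho,\qquad Q_n\preceq(D_R+\rho)I .
\end{equation}
It is therefore enough to bound the error in the norm of $Q_n$. The following inequality does this one step at a time.

\begin{lem}\label{lem:key}
We have $w_{n+1}\le\max\{1,\Theta_{n+1}w_n\}$, and for every $V\ge w_n$,
\begin{equation}\label{eq:key}
V\Phi_nQ_n\Phi_n^T+\Omega_n\preceq\max\{1,\Theta_{n+1}V\}\,Q_{n+1}.
\end{equation}
\end{lem}
\begin{proof}
Drop the index $n+1$ from $Z$, $\chi$ and $\Theta$, and let $t=V/w_n\ge1$. By \eqref{eq:L} and \eqref{eq:sand},
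\[
tA_nC_n^\rho A_n^T+\Sigma_n+K^{-1}\Sigma_n^+\preceq t(1+K^{-1})L_n\preceq(tZ/r)\,\Chat^{\tau\rho}_{n+1}.
\]
Multiply by $J_n$ on the left and $J_n^T$ on the right, and add $G_{n+1}G_{n+1}^T$. By the second form in \eqref{eq:kal} and by \eqref{eq:proj}, the left side of \eqref{eq:key} is at most $\max\{1,tZ/r\}\,\chi w_{n+1}Q_{n+1}$. Both claims now follow from
\begin{equation}\label{eq:scalar}
\max\{1,tZ/r\}\,\chi w_{n+1}\le\max\{1,\Theta V\},
\end{equation}
the first by taking $t=1$.

If $\nu_{n+1}=1$, then $\chi=w_{n+1}=1$ by Lemma \ref{lem:chi}, and \eqref{eq:scalar} holds because $tZ/r\le\Theta V$. Otherwise $w_{n+1}=(Z/r)^\beta w_n$. For $n\ge1$, the left side of \eqref{eq:scalar} is then at most
\[
tZ\cdot D_\chi Z\cdot(Z/r)^\beta w_n=D_\chi r^{1-\beta}\,\Theta V\le\Theta V .
\]
For $n=0$ the same computation applies with $\chi_1\le\nu_1\le\nu_0Z_1$, thanks to the factor $\nu_0$ in $\Theta_1$.
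\end{proof}

\subsection{Completion of the proof}
We prove a mean square estimate that is stronger than Theorem \ref{thm:main}.

\begin{thm}\label{thm:strong}
Fix $c>0$, $m\ge1$ and $\theta\in(0,1)$. There are constants $\bfD,D\ge1$, depending only on $\theta$ and the quantities listed in Theorem \ref{thm:main}, such that for $K>\bfD p$, $F(C)=D\max\{1,\|C\|\}^D$ and all $n\ge0$,
\begin{align}
\E_0\,\nu_n^m&\le1+c+r^{-\theta n}F(C_0),\label{eq:s1}\\
\E_0\|e_n\|_{Q_n}^2&\le(1+c)\kappa d+r^{-\theta n}F(C_0)\big(\|e_0\|^2_{C_0^\rho}+d\big).\label{eq:s2}
\end{align}
\end{thm}
\begin{proof}
Choose $\epsilon>0$ so small that $\gamma=(1+\epsilon)/r$ and $\epsilon'=\epsilon/(1-\gamma)$ satisfy
\[
\gamma<r^{-\theta},\qquad \epsilon'\le c,\qquad \frac{1+\epsilon'}{1-\gamma}\le\frac{(1+c)r}{r-1}.
\]
Put $f=r\Lambda_{\beta+2}(1)\nu_0^{\beta+1}$. By Lemma \ref{lem:sample} we can choose $\bfD$ so that $K>\bfD p$ implies
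\begin{equation}\label{eq:mom}
\E_0[r\Theta_1w_0]\le\gamma f,\qquad \E_n[r\Theta_{n+1}]\le1+\epsilon\quad(n\ge1).
\end{equation}
The case $n=0$ of the theorem is immediate, so we consider $n\ge1$.

\medskip\noindent\textbf{Step 1: the scalar recursion.}
Let $V_0=w_0$ and $V_{n+1}=\max\{1,\Theta_{n+1}V_n\}$. Then $w_n\le V_n$ by Lemma \ref{lem:key}. Since $r\Theta_{n+1}\ge1$,
\[
V_1\le r\Theta_1w_0,\qquad V_{n+1}-1\le\Theta_{n+1}(V_n-1)+(r\Theta_{n+1}-1).
\]
Taking expectations with \eqref{eq:mom} and iterating gives
\begin{equation}\label{eq:V}
\E_0V_n\le1+\epsilon'+\gamma^nf .
\end{equation}
This proves \eqref{eq:s1}, because $\nu_n^m\le V_n$.

\medskip\noindent\textbf{Step 2: adapted coefficients.}
Divide \eqref{eq:key} by $V$ and let $V\to\infty$. This gives $\Phi_nQ_n\Phi_n^T\preceq\Theta_{n+1}Q_{n+1}$, which says that $\|Q_{n+1}^{-1/2}\Phi_nQ_n^{1/2}\|^2\le\Theta_{n+1}$. Equivalently,
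\begin{equation}\label{eq:contr}
\|\Phi_nx\|^2_{Q_{n+1}}\le\Theta_{n+1}\|x\|^2_{Q_n}\qquad\text{for all }x.
\end{equation}
With $V=V_n$, \eqref{eq:key} gives $\tr(Q_{n+1}^{-1}\Omega_n)\le dV_{n+1}$. Conditioning \eqref{eq:err} first on $\F_n$ and $\Gamma_{n+1}$, we obtain
\[
\E_n\|e_{n+1}\|^2_{Q_{n+1}}\le(\E_n\Theta_{n+1})\|e_n\|^2_{Q_n}+d\,\E_nV_{n+1}.
\]
Iterating with \eqref{eq:mom} and \eqref{eq:V} yields
\[
\E_0\|e_n\|^2_{Q_n}\le\gamma^nf\big(\|e_0\|^2_{C_0^\rho}+nd\big)+\frac{1+\epsilon'}{1-\gamma}\,d .
\]
Since $n\gamma^nr^{\theta n}$ is bounded, this is \eqref{eq:s2} with $\kappa=r/(r-1)$.

\medskip\noindent\textbf{Step 3: exogenous coefficients.}
Condition on $\F_0$, all the coefficients and all the $\Gamma_n$. This fixes every $\Phi_n,\Omega_n,Q_n,\Theta_n,V_n$, and the $\omega_{n+1}$ are then independent and centered with covariances $\Omega_n$. The conditional mean of $e_n$ is $u_n=\Phi_{n-1}\cdots\Phi_0e_0$. Its conditional covariance satisfies $P_0=0$ and $P_{n+1}=\Phi_nP_n\Phi_n^T+\Omega_n$. By \eqref{eq:key} and induction, $P_n\preceq V_nQ_n$. Together with \eqref{eq:contr}, this gives
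\begin{align*}
\E_0\|e_n\|^2_{Q_n}&=\E_0\|u_n\|^2_{Q_n}+\E_0\tr(Q_n^{-1}P_n)\\
&\le\E_0[w_0\Theta_1\cdots\Theta_n]\,\|e_0\|^2_{C_0^\rho}+d\,\E_0V_n
\le\gamma^nf\big(\|e_0\|^2_{C_0^\rho}+d\big)+(1+\epsilon')d .
\end{align*}
This is \eqref{eq:s2} with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=1/3$. By \eqref{eq:Q}, Jensen's inequality and $F\ge1$, the bound \eqref{eq:s2} gives \eqref{eq:main1} with $M_n=(1+c)\sqrt\kappa+r^{-n/6}\E F(C_0)$. If $\E F(C_0)=\infty$, the right side of \eqref{eq:main1} is infinite and we take $M_n=1$. If $\E F(C_0)<\infty$, then \eqref{eq:main2} follows from \eqref{eq:s1} and $C_n\preceq\nu_n\Rt_n$.

It remains to prove \eqref{eq:main2} when $\E F(C_0)=\infty$ and the system is uniformly observable. Let $R'_n$ solve \eqref{eq:ric} with $R'_0=C_0$, and let $n_0$ be the end of the first observation window. With the coefficients frozen, $R'_{n_0}$ is the least error covariance of a linear estimator for the inflated system. Compare it with the least squares estimator built from that window and propagated to time $n_0$. The error of the latter involves only the noises, not the initial state. Its covariance is bounded by a constant, because the Gramian is bounded below, $A_n$ and $\Sigma_n^+$ are bounded, and $\|H_n\|^2\le\|\Rt_{n+1}^{-1}\|\le D_R$ by \eqref{eq:kal}. So $\|R'_{n_0}\|$ is bounded independently of $C_0$. The induction in Lemma \ref{lem:chi}, run with $R'_n$ and $\nu_0=1$, gives $C_{n_0}\preceq Z_1\cdots Z_{n_0}R'_{n_0}$. Thus $\E F(C_{n_0})<\infty$ by Lemma \ref{lem:sample}, and we apply \eqref{eq:s1} from time $n_0$.
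\end{proof}

\section{Concentration of the forecast covariance}\label{sec:rmt}
We use the following standard fact \cite[Corollary 5.35]{Ver12}. If an $i\times j$ matrix with $i\ge j$ has independent standard Gaussian entries and $t\ge0$, then with probability at least $1-2e^{-t^2/2}$ all its singular values lie within $\sqrt j+t$ of $\sqrt i$.

\begin{proof}[Proof of Lemma \ref{lem:sample}]
We omit time indices. Let $\Pi$ be the orthogonal projection onto the range of $a^T$, and put
\[
\eta=2\|\Gamma\Pi\|+\|\Gamma\Gamma^T-I_p\|,\qquad Z=(1+K^{-1})(1+b\eta)^2 .
\]

\noindent\textbf{Step 1: the matrix bounds.}
For $v\ne0$ let $x=a^Tv$ and $y=\sigma^Tv$. By \eqref{eq:S},
\[
\ell^2:=v^TLv=|x|^2+|y|^2+\alpha|v|^2,\qquad
h^2:=r^{-1}v^T\Chat^{\tau\rho}v=|x+\Gamma^Ty|^2+\alpha|v|^2 .
\]
We have $x=\Pi x$ and $|x|,|y|\le\ell$. Also $|y|^2\le b^2\alpha|v|^2\le b^2h^2$ by \eqref{eq:L}. Therefore
\[
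|h^2-\ell^2|=|2y^T\Gamma\Pi x+y^T(\Gamma\Gamma^T-I_p)y|\le\eta\ell|y|\le b\eta\,\ell h .
\]
Divide by $\ell h$. One of the ratios $h/\ell$ and $\ell/h$ is at most one, so both are at most $1+b\eta$. This proves \eqref{eq:sand}.

\medskip\noindent\textbf{Step 2: the moments.}
Condition on $\F_n$. Let $k$ be the rank of $\Pi$, and put $\delta=\sqrt{\max\{k,p\}/N}\le1$. For $n\ge1$ we have $k\le p$, so $\delta=\sqrt{p/N}$. By rotation invariance, $\sqrt N\|\Gamma\Pi\|$ is distributed as the norm of a $p\times k$ standard Gaussian matrix. Apply the fact above to this matrix and to $\sqrt N\Gamma^T$. With probability at least $1-4e^{-t^2/2}$,
\[
\|\Gamma\Pi\|\le2\delta(1+t),\qquad \|\Gamma\Gamma^T-I_p\|\le2\delta(1+t)+\delta^2(1+t)^2 ,
\]
and hence $\eta\le7\delta(1+t)^2$. Let $T\ge0$ be a random variable with $\Prob(T>t)=\min\{1,4e^{-t^2/2}\}$. Since $K^{-1}\le\delta^2$,
\[
\E_nZ^s\le\Lambda_s(\delta):=(1+\delta^2)^s\,\E\big(1+7b\delta(1+T)^2\big)^{2s},
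\]
where the last expectation is over $T$ only. The function $\Lambda_s$ is finite and nondecreasing, and it tends to one at zero by dominated convergence.
\end{proof}

\section{Conclusion and discussion}
The theorem of Majda and Tong follows from the one-step inequality \eqref{eq:key}. The rank of the ensemble covariance caps the projection loss, and inflation pays for that loss through the weight $\nu_n^\beta$. We close with three remarks.
\begin{itemize}
\item The conclusion of \cite{MT} asks whether uniform observability can be weakened. Theorem \ref{thm:strong} uses none: a bounded reference covariance is enough.
\item Exponential stability \cite[Corollary 3.5]{MT} also follows. By \eqref{eq:Q}, \eqref{eq:mom} and \eqref{eq:contr}, $\E_0\|\Phi_{n-1}\cdots\Phi_0\|^2\le(1+D_R/\rho)\gamma^nf$.
\item For coefficients that are only adapted, Example \ref{ex:adapt} rules out $\kappa=1$. We do not know whether $\kappa=r/(r-1)$ is the best value.
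\end{itemize}

\end{document}
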